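\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\conv}{\overline{\operatorname{conv}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{Shadowing in real time and with arbitrary precision\\ in slow-fast Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider slow-fast Hamiltonian systems with $d$ slow degrees of freedom whose frozen system has families of hyperbolic periodic orbits joined by transversal heteroclinics. Br\"annstr\"om, de Simone and Gelfreich proved that if the actions of at least $2d+1$ such families satisfy a convexity condition, then every slow curve is shadowed with error $O(\eps)$ after a change of time.

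We need only two families and no convexity condition. The actions define a convex set $V(z)$ of slow velocities. Every curve whose velocity stays uniformly inside $V$ is shadowed with error $O(\eps)$ for all $t\in\R$, with no change of time. Velocities outside $V$ cannot be attained near the horseshoe.

For an open and dense set of Hamiltonians we also go below the scale $\eps$. With $\eps$ fixed and a change of time allowed, the shadowing trajectory can be made to pass a prescribed sequence of points with arbitrarily prescribed accuracies. In particular, the slow component of a single trajectory can be dense in a region of size one.
\end{abstract}

\section{Introduction}

The subject of this paper is the Hamiltonian system
\begin{equation}\label{eq:full}
\dot x=\partial_yH,\qquad \dot y=-\partial_xH,\qquad \dot z=\eps\,\Omega\nabla_zH,
\qquad \Omega=\begin{pmatrix}0&I\\-I&0\end{pmatrix},
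\end{equation}
where $H=H(x,y,z;\eps)$ is a $C^\infty$ function and $\eps>0$ is small. The variables $(x,y)\in\R^{2m}$ are fast and $z=(u,v)\in\R^{2d}$ are slow. At $\eps=0$ we obtain the \emph{frozen system}, in which $z$ is a parameter.

When the frozen system is chaotic, averaging can only describe the slow motion of typical trajectories, and other trajectories may behave quite differently. While the fast variables stay near a periodic orbit, $z$ follows the Hamiltonian flow of the action of that orbit. Heteroclinic connections allow one to switch between such flows. This mechanism is due to Gelfreich and Turaev \cite{GT}. Br\"annstr\"om and Gelfreich \cite{BG} used it to shadow finite concatenations of trajectories of the actions for times $O(\eps^{-1})$. Br\"annstr\"om, de Simone and Gelfreich \cite{BSG} then assumed that zero is inside the convex hull of the gradients of the actions, which requires at least $2d+1$ periodic orbits. They proved that every continuous slow curve is shadowed for all positive times, with error $O(\eps)$, after a reparameterisation of time.

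Their theorem leaves three questions. Which curves can be followed for ever if the convexity condition fails? How fast can they be followed? Can the error be made smaller than $O(\eps)$?

Theorem~\ref{th:real} addresses the first two. It identifies a convex set $V(z)$ which is the exact speed limit for trajectories near the horseshoe. Curves which respect this limit with a margin are shadowed in real time, for all $t\in\R$, with error $O(\eps)$. The answer to the third question is negative in general (Section~\ref{sec:ex}). However, for generic $H$, Theorem~\ref{th:precise} makes the error at a sequence of marked points exponentially small in the time between them. Theorem~\ref{th:geom} contains the theorem of \cite{BSG}, extends it to a region which is typically the largest possible up to a null set, and adds arbitrary precision at fixed $\eps$. Theorem~\ref{th:dense} gives trajectories with dense slow component, even in systems where the convexity condition fails at every point.

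Sets of averaged velocities such as $V(z)$ are known from the theory of large deviations in averaging, see Kifer \cite{Ki} and De Simoi and Liverani \cite{DL1,DL2}. For expanding fast maps and one slow variable, \cite[Theorem 6.3]{DL1} realises paths with velocity inside this set over bounded intervals of slow time, with an endpoint error $O(\eps^{5/12})$ and a lower bound on the probability. We borrow the term \emph{admissible} from there.

Trajectories with dense projection to the central variables have been obtained from symplectic blenders by Nassiri and Pujals \cite{NP} and Paradela \cite{Pa}, see also \cite{GP}. The result closest to Theorem~\ref{th:dense} is that of \cite{Pa}. It gives a topologically mixing lamination for typical real-analytic unfoldings of a direct product whose central factor has an elliptic fixed point with non-degenerate twist. That hypothesis fails here, since the frozen slow dynamics is the identity, and neither result contains the other.

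Our proofs use feedback. We choose the itinerary of the fast variables word by word, so that each word pushes $z$ towards the curve. This is the extremal aiming rule of Krasovskii and Subbotin \cite{KS}. To go below the scale $\eps$, we steer the linearised slow motion together with $z$; a related idea for iterated function systems appears in \cite{FNR}. A symplectic version of Millionshchikov's rotation method \cite{Mi} makes the linearised motion hyperbolic along any admissible curve. Pieces of trajectories passing exactly through the marked points can then be glued, with corrections which are exponentially small at those points.

Section~\ref{sec:setup} contains the assumptions, the results and two examples. Section~\ref{sec:symb} describes the symbolic dynamics. In Section~\ref{sec:proofs} we state two lemmas and deduce the theorems from them. The technical proofs are collected in Section~\ref{sec:tech}.

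\section{Set-up and Statement of the Results}\label{sec:setup}

We work on the energy level $H=0$. Let $D\subset\R^{2d}$ be open and bounded. The first two assumptions are those of \cite{BG,BSG}, and they are in force throughout.

\begin{itemize}
\item[\textbf{[A1]}] The frozen system has $n\ge2$ smooth families of distinct hyperbolic periodic orbits $L_c(z)$, where $c\in\{1,\dots,n\}$ and $z\in D$.
\item[\textbf{[A2]}] For $c\ne c'$ it has a smooth family of transversal heteroclinic orbits from $L_c(z)$ to $L_{c'}(z)$, $z\in D$.
\end{itemize}

Near these orbits the frozen system has a horseshoe, which we fix once and for all (see Section~\ref{sec:symb}). We call a trajectory of \eqref{eq:full}, or an arc of one, \emph{coded} if it consists of passages along the orbits in [A1] and [A2], in the sense of \eqref{eq:cross} below. Its slow component is denoted by $z(t)$.

Each finite word $\omega$ in the letters $1,\dots,n$ determines a periodic orbit $L_\omega(z)$ in the horseshoe. Let $|\omega|$ be the length of the word, $T_\omega(z)$ the corresponding period, and $J_\omega(z)=\int_0^{T_\omega}y\cdot\dot x\,dt$ the action. Differentiating the action and the identity $H=0$ along the family gives $\nabla J_\omega=-\int_0^{T_\omega}\nabla_zH\,dt$. Thus the mean slow velocity on $L_\omega$, measured in the slow time $s=\eps t$, is
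\begin{equation}\label{eq:X}
X_\omega(z)=\frac1{T_\omega}\int_0^{T_\omega}\Omega\nabla_zH\,dt=-\frac{\Omega\nabla J_\omega(z)}{T_\omega(z)}.
\end{equation}

\begin{definition}
The \emph{velocity set} is the closed convex hull $V(z)=\conv\{X_\omega(z)\}$, taken over all words $\omega$. A Lipschitz curve $\gamma$ in $D$ is \emph{$\delta$-admissible} if, for almost every $s$, the closed ball of radius $\delta$ about $\gamma'(s)$ lies in $V(\gamma(s))$.
\end{definition}

\begin{theorem}\label{th:real}
Let $K\subset D$ be compact.
\begin{itemize}
\item[(a)] For every $\delta>0$ there are $C,\eps_0>0$ with the following property. If $0<\eps<\eps_0$ and $\gamma:\R\to K$ is $\delta$-admissible, then some coded trajectory satisfies $z(0)=\gamma(0)$ and
\[
\|z(t)-\gamma(\eps t)\|\le C\eps\qquad\text{for all }t\in\R.
\]
\item[(b)] Conversely, let $\gamma:[a,b]\to K$ be a uniform limit of curves $s\mapsto z^{(j)}(s/\eps_j)$, where $z^{(j)}$ is the slow component of a coded arc for $\eps=\eps_j\to0$. Then $\gamma$ is Lipschitz and $\gamma'(s)\in V(\gamma(s))$ almost everywhere.
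\end{itemize}
\end{theorem}

To improve the accuracy we use the second derivatives of the actions. Let $\spl=\{\Omega M:M=M^T\}$ be the space of Hamiltonian $2d\times2d$ matrices, and put
\[
\widehat V(z)=\conv\bigl\{-T_\omega(z)^{-1}\bigl(\Omega\nabla J_\omega(z),\,\Omega\nabla^2J_\omega(z)\bigr)\bigr\}\subset\R^{2d}\times\spl .
\]
We reserve the label [A3] for the assumption of \cite{BSG}, namely that $0$ is interior to the convex hull of $\nabla J_1(z),\dots,\nabla J_n(z)$. We never impose it.

\begin{itemize}
\item[\textbf{[A4]}] The set $\widehat V(z)$ is not contained in an affine hyperplane of $\R^{2d}\times\spl$. Equivalently, it has non-empty interior.
\end{itemize}

Unlike [A3], this assumption is generic.

\begin{proposition}\label{pr:generic}
Let $K\subset D$ be compact.
\begin{itemize}
\item[(a)] In a $C^\infty$ neighbourhood of $H$, the Hamiltonians which satisfy {\rm[A4]} at every point of $K$ form an open and dense set.
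\item[(b)] For almost every small $(\alpha,b)\in\R\times\R^{2d}$, the set $\{z\in K:0\in\partial V(z)\}$ of the Hamiltonian $H+\alpha+\langle b,z\rangle$ is closed and has measure zero.
\end{itemize}
\end{proposition}

\begin{theorem}\label{th:precise}
Let {\rm[A4]} hold on a compact set $K\subset D$. For every $\delta>0$ there are $C,\kappa,S,\eps_0>0$ with the following property. Let $0<\eps<\eps_0$, let $\gamma:\R\to K$ be $\delta$-admissible, and let $(a_k)_{k\in\Z}$ satisfy
\[
\Delta_k:=\min\{a_k-a_{k-1},\,a_{k+1}-a_k\}\ge S.
\]
Then there are a coded trajectory and an increasing homeomorphism $\mathcal T$ of $\R$ such that, for all $s\in\R$ and $k\in\Z$,
\[
\|z(\mathcal T(s))-\gamma(s)\|\le C\eps,\qquad
\|z(\mathcal T(a_k))-\gamma(a_k)\|\le C\eps\,e^{-\kappa\Delta_k}.
\]
\end{theorem}

For arbitrary continuous curves the relevant region is the open set
\[
\mathcal R=\{z\in D:0\in\inter V(z)\}.
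\]

\begin{theorem}\label{th:geom}
Let $K\subset\mathcal R$ be compact. There are $C,\eps_0>0$ such that {\rm(a)} and {\rm(b)} hold for every $0<\eps<\eps_0$ and every continuous $\gamma:\R\to K$.
\begin{itemize}
\item[(a)] There are a coded trajectory with $z(0)=\gamma(0)$ and an increasing homeomorphism $\mathcal T$ of $\R$ with $\mathcal T(0)=0$ such that
\begin{equation}\label{eq:geom}
\|z(\mathcal T(\theta))-\gamma(\theta)\|\le C\eps\qquad\text{for all }\theta\in\R.
\end{equation}
\item[(b)] Suppose that {\rm[A4]} holds on $K$. Take any increasing sequence $(\theta_k)_{k\in\Z}$ without finite limit points and any numbers $\eta_k>0$. Then there are a coded trajectory and an increasing homeomorphism $\mathcal T$ which satisfy \eqref{eq:geom} and
\[
\|z(\mathcal T(\theta_k))-\gamma(\theta_k)\|\le\eta_k\qquad\text{for all }k\in\Z.
\]
\end{itemize}
On the other hand:
\begin{itemize}
\item[(c)] If $0\notin V(z_*)$, then every neighbourhood of $z_*$ contains an oriented segment which coded arcs cannot shadow with error $o(1)$ as $\eps\to0$, under any increasing change of time.
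\end{itemize}
\end{theorem}

The point of (b) is that $\eps_0$ does not depend on the tolerances $\eta_k$ or on the density of the points $\theta_k$.

\begin{remark}\rm
By \eqref{eq:X}, every point where [A3] holds belongs to $\mathcal R$. So (a) contains the theorem of \cite{BSG}. By (c), the region $\mathcal R$ could only be enlarged by points with $0\in\partial V(z)$, and these typically form a closed null set by Proposition~\ref{pr:generic}(b).

The region $\mathcal R$ can be non-empty for $n=2$ and any $d$. Indeed, let $z_*$ be a non-degenerate critical point of some $J_\omega$, and let $v_*\in\inter V(z_*)$. For small $t>0$ the field $(1-t)X_\omega+tv_*$ takes values in $\inter V$ near $z_*$ and has a zero there.
\end{remark}

\begin{theorem}\label{th:dense}
Let {\rm[A4]} hold on $D$, and let $U\subset D$ be open and connected. Suppose that either
\begin{itemize}
\item[(i)] $U\subset\mathcal R$, or
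\item[(ii)] for every $\omega$, each forward trajectory of $X_\omega$ starting in $U$ stays in a compact subset of $D$.
\end{itemize}
Then for every compact $K\subset U$ and every sufficiently small $\eps>0$ there is a trajectory of \eqref{eq:full} such that the closure of $\{z(t):t\ge0\}$ contains $K$.
\end{theorem}

\subsection{Examples}\label{sec:ex}

\emph{Weak coupling.} Let $H=H_0(x,y)+h(z)+H_1(x,y,z)$, where $H_1$ has small $C^3$ norm $\mu$. Suppose that $H_0$ has two families of hyperbolic periodic orbits with transversal heteroclinics on the levels $|H_0|\le2$. Suppose also that $\{|h|\le2\}$ is compact and consists of connected regular levels of $h$. Put $D=\{|h|<1\}$. By \eqref{eq:X}, $X_\omega=\Omega\nabla h+O(\mu)$ uniformly in $\omega$. Hence [A3] fails everywhere, whichever periodic orbits of the horseshoe one uses.

For $H_1=0$ the quantity $J_\omega/|\omega|$ is a function of $h$. Its derivative is $-T_\omega/|\omega|$, which is bounded away from zero. The coupling changes $J_\omega/|\omega|$ by $O(\mu)$, by the formula for the derivative of the action applied to a parameter multiplying $H_1$. Since $X_\omega$ preserves $J_\omega$, the function $h$ varies by $O(\mu)$ along its trajectories, uniformly in $\omega$. So (ii) holds with $U=\{|h|<1/2\}$. We conclude that for an open and dense set of small couplings, and all sufficiently small $\eps$, the closure of the slow component of one trajectory contains $\{|h|\le1/3\}$.

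\medskip\noindent
\emph{A lattice.} Let $d=1$, and let $H_0(x,y)$ have three hyperbolic periodic orbits $L_c$ with transversal heteroclinics. Choose three disjoint flow boxes of $H_0$, with time coordinate $\theta$, such that the $c$-th box meets $L_c$ and neither of the other two orbits. A cross-section of the horseshoe is totally disconnected, so we can arrange that the horseshoe avoids the lateral boundaries of the boxes. Let $\chi_c$ be a smooth function supported in the $c$-th box which, near the horseshoe, equals a bump function of $\theta$ with integral one. For small $\mu>0$ put
\[
H=H_0+\mu\bigl(v\chi_1-u\chi_2+(u-v)\chi_3\bigr).
\]
Coded trajectories cross the boxes with $\dot\theta=1$. Each crossing moves $z$ along a straight segment by exactly $\eps\mu(1,0)$, $\eps\mu(0,1)$ or $\eps\mu(-1,-1)$, and $z$ is constant between crossings. Thus [A3] holds, but $z(t)$ is confined to the edges of a triangular lattice of mesh $\eps\mu$. A fixed segment which is not parallel to an edge cannot be shadowed with error $o(\eps)$, and $z(t)$ is nowhere dense. Therefore the order $\eps$ in Theorems~\ref{th:real}(a) and \ref{th:geom}(a) is optimal, and [A4] cannot be omitted from Theorems~\ref{th:precise} and \ref{th:geom}(b).

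\section{Normal Hyperbolicity and Symbolic Dynamics}\label{sec:symb}

We use [A1] and [A2] through the cross form of the Poincar\'e maps \cite{GT,BG}, on which \cite{BSG} also rests. After shrinking $D$ slightly if necessary, it reads as follows. There are sections $\Sigma_c$ to the orbits $L_c$ in $\{H=0\}$, with coordinates $(p,q,z)$, where $p$ and $q$ range over closed balls centred at the origin. For small $\eps\ge0$, the passage along $L_c$ (if $c'=c$) or along the heteroclinic (if $c'\ne c$) takes $(p,q,z)\in\Sigma_c$ to $(\bar p,\bar q,\bar z)\in\Sigma_{c'}$ if and only if
\begin{equation}\label{eq:cross}
\bar p=f_{cc'}(p,\bar q,z,\eps),\qquad q=g_{cc'}(p,\bar q,z,\eps),\qquad \bar z=z+\eps\phi_{cc'}(p,\bar q,z,\eps).
\end{equation}
These functions are smooth, as is the flight time $\vartheta_{cc'}(p,\bar q,z,\eps)>0$. The functions $f$ and $g$ take values in the respective balls. They have Lipschitz constant $\lambda\in(0,1)$ in $(p,\bar q)$ for the norm $\max\{\|p\|,\|\bar q\|\}$.

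Given a compact set $K\subset D$, take a smooth function $\chi(z)\in[0,1]$ with compact support in $D$ which equals $1$ near $K$. Replace $f,g,\phi,\vartheta$ by $\chi f$, $\chi g$, $\chi\phi$ and $\chi\vartheta+1-\chi$. The functions are now defined for all $z\in\R^{2d}$, have bounded derivatives, and are unchanged near $K$. From now on $C$ denotes various positive constants. They never depend on $\eps$, on codes, on curves or on marked points.

A \emph{code} is a sequence $\xi\in\{1,\dots,n\}^{\Z}$, and $\sigma$ is the left shift. Write $f_i=f_{\xi_i\xi_{i+1}}$, and similarly $g_i,\phi_i,\vartheta_i$. In terms of $w_i=(p_i,q_{i+1})$, the trajectories with code $\xi$ are given by
\begin{equation}\label{eq:seq}
w_i=\bigl(f_{i-1}(w_{i-1},z_{i-1},\eps),\,g_{i+1}(w_{i+1},z_{i+1},\eps)\bigr),\qquad
z_{i+1}=z_i+\eps\phi_i(w_i,z_i,\eps).
\end{equation}

We call a function $\Psi^\eps(\xi,z)$ \emph{regular} if it is bounded, is Lipschitz in $(z,\eps)$ uniformly in $\xi$, and satisfies
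\[
\|\Psi^\eps(\xi,z)-\Psi^\eps(\xi',z)\|\le C\rho^k\qquad\text{whenever }\xi_i=\xi'_i\text{ for }|i|<k,
\]
for some $\rho\in(0,1)$. The next lemma is essentially Lemmas 2 and 3 of \cite{BG}, except for its last sentence. We prove it in Section~\ref{sec:reduction}.

\begin{lemma}\label{le:reduction}
For small $\eps\ge0$, every code $\xi$ and every $z$, equations \eqref{eq:seq} have a unique solution with $z_0=z$. There are regular functions $\Phi$ and $\tau\ge1/C$ such that the points $z_i$ and the slow times $s_i=\eps t_i$ of the successive passages satisfy
\begin{equation}\label{eq:skew}
z_{i+1}=z_i+\eps\Phi^\eps(\sigma^i\xi,z_i),\qquad s_{i+1}=s_i+\eps\tau^\eps(\sigma^i\xi,z_i).
\end{equation}
Moreover, $B:=\partial_z\Phi^0$ is regular, and $\Phi^\eps-\Phi^0$ has Lipschitz constant at most $C\eps$ in $z$.
\end{lemma}

The maps in \eqref{eq:skew} are invertible for small $\eps$. So any solution of \eqref{eq:skew} with all $z_i$ close to $K$ comes from a coded trajectory of \eqref{eq:full}.

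For a regular function $\Psi$ and a word $\omega$, let $\omega^\infty$ be the periodic code and put
\[
\Psi_\omega(z)=\sum_{i=0}^{|\omega|-1}\Psi^0(\sigma^i\omega^\infty,z),\qquad
W_\Psi(z)=\conv\{\Psi_\omega(z)/\tau_\omega(z)\}.
\]
The quotients $\Psi_\omega/\tau_\omega$ are bounded and Lipschitz, uniformly in $\omega$. Hence $W_\Psi(z)$ is compact and is Lipschitz in $z$ for the Hausdorff distance. At $\eps=0$ the function $\phi$ is the integral of $\Omega\nabla_zH$ over one passage. Therefore, near $K$,
\begin{equation}\label{eq:sums}
\tau_\omega=T_\omega,\qquad \Phi_\omega=-\Omega\nabla J_\omega,\qquad B_\omega=-\Omega\nabla^2J_\omega,\qquad W_\Phi=V.
\end{equation}

We shall often use the following estimate. If $\xi_a\dots\xi_{a+N-1}=\omega$, then for any points $z_i$ and $z_*$
\begin{equation}\label{eq:block}
\Bigl\|\sum_{i=a}^{a+N-1}\Psi^\eps(\sigma^i\xi,z_i)-\Psi_\omega(z_*)\Bigr\|
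\le C\bigl(1+N\eps+N\max_i\|z_i-z_*\|\bigr),
\end{equation}
with $C$ independent of $N$. Indeed, replacing $\sigma^{a+j}\xi$ by $\sigma^j\omega^\infty$ changes the $j$-th term by at most $C\rho^{\min\{j,N-j\}}$, and these numbers have a bounded sum. The other terms come from the Lipschitz property.

\section{Proofs of the Theorems}\label{sec:proofs}

The proofs rest on two lemmas. The first constructs a code which follows an admissible curve, and it allows auxiliary slow variables to be steered at the same time. The second makes a linear Hamiltonian system hyperbolic by a small perturbation.

\subsection{Tracking and hyperbolicity}

Let $\Psi=(\Phi,\Theta)$ be a regular function with values in a Euclidean space $\R^{2d}\times\R^r$, $r\ge0$. We extend \eqref{eq:skew} to variables $Z_i=(z_i,Q_i)$ by
\begin{equation}\label{eq:ext}
Z_{i+1}=Z_i+\eps\Psi^\eps(\sigma^i\xi,z_i),\qquad s_{i+1}=s_i+\eps\tau^\eps(\sigma^i\xi,z_i).
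\end{equation}

\begin{lemma}\label{le:track}
For every $\delta>0$ there are $C,\eps_0>0$ with the following property. Let $\Gamma:\R\to\R^{2d}\times\R^r$ be a Lipschitz curve with first component $\gamma$. Suppose that the ball of radius $\delta$ about $\Gamma'(s)$ lies in $W_\Psi(\gamma(s))$ for almost every $s$. Then for every $0<\eps<\eps_0$ and $s_0\in\R$ there is a code for which the solution of \eqref{eq:ext} with $Z_0=\Gamma(s_0)$ satisfies
\[
\|Z_i-\Gamma(s_i)\|\le C\eps\qquad\text{for all }i\in\Z.
\]
\end{lemma}

\begin{lemma}\label{le:hyp}
For all $\Lambda,\beta>0$ there is $S>0$ with the following property. Let $A:\R\to\spl$ be measurable with $\|A(s)\|\le\Lambda$. Then there are a measurable $\tilde A:\R\to\spl$ with $\|\tilde A(s)-A(s)\|\le\beta$ and Lagrangian subspaces $E(s)$ such that the evolution operator $Y(s',s)$ of $\zeta'=\tilde A(s)\zeta$ maps $E(s)$ onto $E(s')$, and
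\[
\|Y(s',s)\zeta\|\ge8\|\zeta\|\qquad\text{for }\zeta\in E(s),\ s'-s\ge S.
\]
\end{lemma}

The proofs are in Sections~\ref{sec:track} and \ref{sec:hyp}.

\subsection{Proof of Theorem \ref{th:real}}

For (a), apply Lemma~\ref{le:track} with $\Psi=\Phi$, $\Gamma=\gamma$ and $s_0=0$. The points $z_i$ are within $C\eps$ of $K$, so they belong to a coded trajectory with $z(s_i/\eps)=z_i$. During one passage both $z(t)$ and $\gamma(\eps t)$ move by $O(\eps)$. This proves (a).

For (b), consider a coded arc near $K$ which makes $N$ passages, and let $\omega=\xi_0\dots\xi_{N-1}$. Let $w_i^*$ solve \eqref{eq:seq} with $\eps=0$, code $\omega^\infty$ and $z=z_0$. Since $\|z_i-z_0\|\le C\eps N$, for $1\le i\le N-3$ we have
\[
\|w_i-w_i^*\|\le\lambda\max_\pm\|w_{i\pm1}-w^*_{i\pm1}\|+C\eps N.
\]
Iteration gives $\|w_i-w_i^*\|\le C(\lambda^{\min\{i,N-i\}}+\eps N)$. Summing $\phi_i$ and $\vartheta_i$, we obtain
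\[
z_N-z_0=\eps T_\omega(z_0)X_\omega(z_0)+O(\eps+\eps^2N^2),\qquad t_N-t_0=T_\omega(z_0)+O(1+\eps N^2).
\]
An incomplete passage takes time $O(1)$ and moves $z$ by $O(\eps)$. Hence, for all $t<t'$ on a coded arc near $K$,
\begin{equation}\label{eq:converse}
\dist\bigl(z(t')-z(t),\ \eps(t'-t)V(z(t))\bigr)\le C\bigl(\eps+\eps^2(t'-t)^2\bigr).
\end{equation}
In the limit this gives $\dist\bigl(\gamma(s')-\gamma(s),(s'-s)V(\gamma(s))\bigr)\le C(s'-s)^2$ for $s<s'$, which implies (b). \qed

\subsection{Combining the lemmas: proof of Theorem \ref{th:precise}}

\emph{Step 1: lifting the curve.} Write $B=B^\parallel+B^\perp$, where $B^\parallel$ is the orthogonal projection of $B$ to $\spl$. Put $\Psi=(\Phi,B^\parallel)$. By \eqref{eq:sums}, near $K$ we have $W_\Psi=\widehat V$ and $B^\perp_\omega=0$ for every $\omega$.

By [A4], continuity and compactness, there is $r_0>0$ such that for each $z\in K$ the set $\widehat V(z)$ contains a ball of radius $r_0$. Denote its centre by $(v_0,A_0)$. Suppose that the $\delta$-ball about $v$ lies in $V(z)$. For a constant $t>0$ depending only on $\delta$ and on a bound for $V$, the point $v_1=v+t(v-v_0)$ belongs to $V(z)$. It therefore lifts to a point $(v_1,A_1)\in\widehat V(z)$. By convexity, $\widehat V(z)$ contains a ball of radius $3\delta':=r_0t/(1+t)$ whose centre has first component $v$.

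Fix a dense sequence in $\spl$. Let $A(s)$ be its first element for which the closed $2\delta'$-ball about $(\gamma'(s),A(s))$ lies in $\widehat V(\gamma(s))$. This defines, almost everywhere, a measurable function with a bound independent of $\gamma$. Apply Lemma~\ref{le:hyp}, with $\beta$ so small that $\tilde A$ is within $\delta'$ of $A$ in the Euclidean norm. This fixes $S$. The curve
\[
\Gamma(s)=\Bigl(\gamma(s),\ \int_0^s\tilde A\Bigr)
\]
satisfies the hypothesis of Lemma~\ref{le:track} with $\delta'$ in place of $\delta$.

\medskip\noindent
\emph{Step 2: a pseudo-orbit through the marked points.} For each $k$ apply Lemma~\ref{le:track} with $s_0=a_k$. From the resulting code and solution keep the indices for which
\[
\tfrac12(a_{k-1}+a_k)\le s_i<\tfrac12(a_k+a_{k+1}).
\]
Concatenate these pieces. We obtain a code $\xi$, points $\hat Z_i=(\hat z_i,\hat Q_i)$ and strictly increasing times $\hat s_i$ such that
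\[
\|\hat Z_i-\Gamma(\hat s_i)\|\le C\eps,\qquad \hat s_{i+1}-\hat s_i\le C\eps.
\]
Call the first index of each piece a \emph{junction}, and let $\mathcal I$ be the set of junctions. Then
\begin{equation}\label{eq:pseudo}
\hat Z_{i+1}=\hat Z_i+\eps\Psi^\eps(\sigma^i\xi,\hat z_i)+r_i,\qquad \|r_i\|\le C\eps\rho^{\dist(i,\mathcal I)}.
\end{equation}
If $i+1\notin\mathcal I$, this follows from regularity, since the code of the piece containing $i$ has been altered only outside that piece. If $i+1\in\mathcal I$, it follows from $\|\hat Z_{i+1}-\hat Z_i\|\le C\eps$.

Choose a partition $(b_j)_{j\in\Z}$ of $\R$ which contains all the $a_k$ and satisfies $S\le b_{j+1}-b_j\le2S$. Let $n_j$ be the first index with $\hat s_{n_j}\ge b_j$. By construction,
\begin{equation}\label{eq:marks}
\hat s_{n_j}=a_k\quad\text{and}\quad\hat z_{n_j}=\gamma(a_k)\qquad\text{whenever }b_j=a_k.
\end{equation}
The $j$-th \emph{block}, $n_j\le i<n_{j+1}$, has between $1/(C\eps)$ and $C/\eps$ elements and contains a bounded number of junctions. Let $\ell_j$ be the least value of $|j-j'|$ over the blocks $j'$ which contain a junction. Then $|\ell_{j+1}-\ell_j|\le1$. Since $\rho^{1/(C\eps)}\le1/2$ for small $\eps$, summing geometric series gives
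\begin{equation}\label{eq:defect}
\sum_{n_j\le i<n_{j+1}}\|r_i\|\le C\eps\,2^{-\ell_j}.
\end{equation}

\medskip\noindent
\emph{Step 3: the map across a block.} Put $B_i=B(\sigma^i\xi,\hat z_i)$. We claim that
\begin{equation}\label{eq:R}
R_i:=\eps\sum_{l=n_j}^{i-1}B_l-\int_{\hat s_{n_j}}^{\hat s_i}\tilde A=O(\sqrt\eps)\qquad\text{for }n_j\le i\le n_{j+1}.
\end{equation}
By \eqref{eq:pseudo} and \eqref{eq:defect}, $\eps\sum B_l^\parallel=\hat Q_i-\hat Q_{n_j}+O(\eps)$, and this equals the integral up to $O(\eps)$. Split $\sum B_l^\perp$ into $O(\eps^{-1/2})$ sums of at most $\eps^{-1/2}$ consecutive terms. Each of them is $O(1)$, by \eqref{eq:block} and $B^\perp_\omega=0$. This proves \eqref{eq:R}.

Let $r_i^z$ be the first component of $r_i$. The sequence $z_i=\hat z_i+\zeta_i$ solves the first equation of \eqref{eq:skew} if and only if
\[
\zeta_{i+1}=\zeta_i+\eps\bigl[\Phi^\eps(\sigma^i\xi,\hat z_i+\zeta_i)-\Phi^\eps(\sigma^i\xi,\hat z_i)\bigr]-r_i^z.
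\]
Gronwall's inequality and \eqref{eq:defect} give
\begin{equation}\label{eq:gron}
\|\zeta_i\|\le C\bigl(\|\zeta_{n_j}\|+\eps2^{-\ell_j}\bigr)\qquad\text{for }n_j\le i\le n_{j+1}.
\end{equation}
Put $Y_j=Y(b_{j+1},b_j)$, and define $G_j$ by writing the map across the block as
\begin{equation}\label{eq:blockmap}
\zeta_{n_{j+1}}=Y_j\zeta_{n_j}+G_j(\zeta_{n_j}).
\end{equation}
We show that
\begin{equation}\label{eq:G}
\|G_j(0)\|\le C\eps2^{-\ell_j},\qquad \operatorname{Lip}G_j\le C\sqrt\eps\quad\text{on the ball }\|\zeta\|\le\sqrt\eps.
\end{equation}
The first bound follows from \eqref{eq:gron}. For the second, let $\psi_i$ be the difference of two solutions which start in this ball at $i=n_j$. On the block both solutions are $O(\sqrt\eps)$, and $\|\psi_i\|\le C\|\psi_{n_j}\|$. The last sentence of Lemma~\ref{le:reduction} yields
\[
\psi_{i+1}-\psi_i=\eps B_i\psi_i+O(\eps^{3/2}\|\psi_{n_j}\|).
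\]
For $\tilde\psi_i=(I-R_i)\psi_i$ we get from \eqref{eq:R}
\begin{align*}
\tilde\psi_{i+1}-\tilde\psi_i&=(\psi_{i+1}-\psi_i)-(R_{i+1}-R_i)\psi_i-R_{i+1}(\psi_{i+1}-\psi_i)\\
&=\Bigl(\int_{\hat s_i}^{\hat s_{i+1}}\tilde A\Bigr)\tilde\psi_i+O(\eps^{3/2}\|\psi_{n_j}\|).
\end{align*}
Thus $\tilde\psi_{i+1}=Y(\hat s_{i+1},\hat s_i)\tilde\psi_i+O(\eps^{3/2}\|\psi_{n_j}\|)$. The block has $O(1/\eps)$ steps, $Y$ is uniformly bounded on it, and $\hat s_{n_j}=b_j+O(\eps)$. Hence $\psi_{n_{j+1}}=Y_j\psi_{n_j}+O(\sqrt\eps\,\|\psi_{n_j}\|)$, which proves \eqref{eq:G}.

\medskip\noindent
\emph{Step 4: gluing.} Decompose $\zeta_{n_j}=\alpha_j^++\alpha_j^-$ with $\alpha_j^+\in E(b_j)$ and $\alpha_j^-\in E(b_j)^\perp$. In orthonormal symplectic bases adapted to these splittings, the symplectic matrix $Y_j$ has the form
\[
Y_j=\begin{pmatrix}U_j&P_j\\0&(U_j^{-1})^T\end{pmatrix},\qquad \|U_j^{-1}\|\le\frac18,\quad\|P_j\|\le M,
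\]
with a uniform constant $M\ge1$. Equations \eqref{eq:blockmap}, for all $j\in\Z$, are equivalent to the fixed point problem
\begin{align*}
\alpha_j^+&=U_j^{-1}\bigl(\alpha_{j+1}^+-P_j\alpha_j^--G_j^+(\alpha_j^++\alpha_j^-)\bigr),\\
\alpha_j^-&=(U_{j-1}^{-1})^T\alpha_{j-1}^-+G_{j-1}^-(\alpha_{j-1}^++\alpha_{j-1}^-),
\end{align*}
where $G_j^\pm$ are the components of $G_j$. Use the norm
\[
\sup_j\,2^{\ell_j}\max\{\|\alpha_j^+\|,\,M\|\alpha_j^-\|\}.
\]
Since $|\ell_{j+1}-\ell_j|\le1$, the linear part of the right-hand side has norm at most $3/8$. By \eqref{eq:G}, on the ball of radius $\sqrt\eps/2$ the remaining part has Lipschitz constant $O(\sqrt\eps)$, and the image of $0$ has norm $O(\eps)$. For small $\eps$ the map is therefore a contraction of this ball with constant $1/2$, and its fixed point has norm $O(\eps)$. By \eqref{eq:gron}, we obtain a solution of \eqref{eq:skew} with
\[
\|z_i-\hat z_i\|\le C\eps2^{-\ell_j}\qquad\text{on the $j$-th block}.
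\]

This solution stays within $C\eps$ of $K$, so it belongs to a coded trajectory, with $z(t_i)=z_i$. Let $\mathcal T$ be the piecewise linear function with $\mathcal T(\hat s_i)=t_i$. The first estimate of the theorem follows. If $b_j=a_k$, then the time $\hat s_i$ of every junction is at distance at least $\Delta_k/2-C\eps$ from $b_j$. Hence $\ell_j\ge\Delta_k/(4S)-2$. Together with \eqref{eq:marks}, this gives the second estimate with $\kappa=(\ln2)/(4S)$. \qed

\subsection{Proof of Theorem \ref{th:geom}}

The sets $V$ and $\widehat V$ are convex and depend continuously on $z$. So there are $\delta>0$ and a compact neighbourhood $K'$ of $K$ on which $V$ contains the $2\delta$-ball about $0$. In case (b) we can also assume that [A4] holds on $K'$.

Choose a partition $(\theta'_j)_{j\in\Z}$ of $\R$, with $\theta'_0=0$, such that $\gamma$ has oscillation at most $\eps$ on each of its intervals. In case (b) include all the $\theta_k$ in the partition. Take numbers $a_j$ with $a_0=0$ and $a_{j+1}-a_j\ge1$, and let $\tilde\gamma$ be the piecewise linear curve with $\tilde\gamma(a_j)=\gamma(\theta'_j)$. Its speed is at most $\eps$. For small $\eps$ it therefore lies in $K'$ and is $\delta$-admissible, however the $a_j$ are chosen. After the piecewise linear change of parameter $\theta'_j\mapsto a_j$ it is within $2\eps$ of $\gamma$.

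Part (a) follows from Theorem~\ref{th:real}(a) applied to $\tilde\gamma$. For (b), apply Theorem~\ref{th:precise}, choosing the gaps so large that $\Delta_j\ge S$ for all $j$, and $C\eps e^{-\kappa\Delta_j}\le\eta_k$ whenever $\theta'_j=\theta_k$.

For (c), choose a unit vector $\nu$, a number $c>0$ and a closed ball about $z_*$ on which $\langle\nu,v\rangle\ge c$ for all $v\in V(z)$. By \eqref{eq:converse}, there is a constant $t_*$ such that, for small $\eps$, the function $\langle\nu,z(t)\rangle$ increases over every time interval of length $t_*$ which a coded arc spends in this ball. So it cannot decrease by more than $C\eps$ while the arc stays in the ball. Any segment in the interior of the ball, oriented along $-\nu$, has the required property. \qed

\subsection{Proof of Theorem \ref{th:dense}}

Call a curve on a non-degenerate compact interval an \emph{admissible arc} if it is $\delta$-admissible for some $\delta>0$. All its perturbations which are small in the Lipschitz norm are then $\delta/2$-admissible.

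We first show that any point $z_\circ\in U$ can be joined to any point of $U$ by an admissible arc. In case (i), run slowly along a smooth path in $U$. In case (ii) we use a recurrence argument from control theory \cite{Lo}; compare \cite{GLS}.

By [A4] and a partition of unity, there is a smooth field $X_\circ$ on $D$ with $X_\circ(z)\in\inter V(z)$. Let $\mathcal O$ be the set of endpoints of admissible arcs starting at $z_\circ$. It is open, and $z_\circ\in\overline{\mathcal O}$. Arcs of the field $(1-t)X_\omega+tX_\circ$ are admissible for $0<t\le1$. Letting $t\to0$, we see that the forward $X_\omega$-trajectory of any point of $\mathcal O\cap U$ lies in $\overline{\mathcal O}$.

The field $T_\omega X_\omega$ is Hamiltonian and $D$ has finite volume. By (ii) and the Poincar\'e recurrence theorem, its forward recurrent points are dense in $U$, and hence in $\mathcal O\cap U$. The backward trajectory of a recurrent point lies in the closure of its forward trajectory. By continuity, $\overline{\mathcal O}\cap U$ is therefore locally invariant under every $X_\omega$ in both directions of time. These fields span $\R^{2d}$ at each point, so composing $2d$ of their flows shows that $\overline{\mathcal O}\cap U$ is open. Since $U$ is connected, $U\subset\overline{\mathcal O}$. Finally, the starting points of admissible arcs ending at a given $z\in U$ form an open set which accumulates at $z$. This set meets $\mathcal O$, so $z\in\mathcal O$.

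Consequently every $z\in K$ is visited, at an interior time, by an admissible loop based at $z_\circ$. Small perturbations of this loop visit all points near $z$. By compactness, one $\delta>0$ and one compact set $K'\subset D$ serve for all $z\in K$. Choose a sequence in $K$, indexed by $k\in\Z$, which accumulates at every point of $K$ as $k\to+\infty$. Concatenate the corresponding loops, and let $a_k$ be the times of the visits. Insert additional loops so that $\Delta_k\ge S$ and $\Delta_k\to\infty$. Theorem~\ref{th:precise}, applied on $K'$, gives the required trajectory. \qed

\section{Technical Results}\label{sec:tech}

It remains to prove the three lemmas and Proposition~\ref{pr:generic}.

\subsection{Proof of Lemma \ref{le:reduction}}\label{sec:reduction}

Replace the second equation of \eqref{eq:seq} by
\[
z_i=z+\eps\sum_{j=0}^{i-1}\phi_j(w_j,z_j,\eps),
\]
where the sum means $-\sum_{j=i}^{-1}$ if $i<0$. This turns \eqref{eq:seq} into a fixed point problem for the sequence $(w_i,z_i)$. Fix $\rho_0\in(\lambda,1)$ and use the norm
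\[
\sup_i\rho_0^{|i|}\max\{\|w_i\|,\,M\|z_i\|\}.
\]
The $w$-component of the map has Lipschitz constant at most $(\lambda+C/M)/\rho_0$, and the $z$-component at most $CM\eps/(1-\rho_0)$. Choosing $M$ large and then $\eps$ small, we get a uniform contraction.

Every solution of \eqref{eq:seq} satisfies $\|z_i-z_0\|\le C\eps|i|$, and so has finite norm. Hence the solution exists and is unique. It is Lipschitz in $(z,\eps)$ for the above norm, because the map is. Put
\[
\Phi^\eps(\xi,z)=\phi_0(w_0,z,\eps),\qquad \tau^\eps(\xi,z)=\vartheta_0(w_0,z,\eps).
\]
Uniqueness, applied to shifted sequences, gives \eqref{eq:skew}.

Suppose that two codes agree for $|i|<k$. The difference of the corresponding solutions satisfies the contraction estimate at the indices $|i|\le k-3$. At the other indices its weighted size is at most $C(1+|i|)\rho_0^{|i|}$. So its norm is $O(\rho^k)$ for any fixed $\rho\in(\rho_0,1)$. Thus $\Phi$ and $\tau$ are regular.

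For $\eps=0$ we have $z_i\equiv z$, and $(w_i)$ is the fixed point of a $\lambda$-contraction for the unweighted supremum norm. By the implicit function theorem, its first and second derivatives in $z$ are bounded uniformly in $i$ and $\xi$. Hence $B$ is bounded and Lipschitz in $z$. Apply the interpolation inequality $\|\partial F\|_\infty^2\le C\|F\|_\infty\|\partial^2F\|_\infty$ to $F=\Phi^0(\xi,\cdot)-\Phi^0(\xi',\cdot)$. It shows that $B$ is regular, after replacing $\rho$ by $\sqrt\rho$.

Finally, fix $\xi$ and $\eps$. By Rademacher's theorem, all $w_i$ and $z_i$ are differentiable at almost every $z$. At such a point the sequence $\mathbf y^\eps$ of their derivatives has finite norm and satisfies
\[
\mathbf y^\eps=\mathcal L^\eps\mathbf y^\eps+\mathbf b.
\]
Here $\mathcal L^\eps$ is the termwise linearisation of the map, which is again a uniform contraction, and $\mathbf b$ does not depend on $\eps$. By the Lipschitz dependence of the solution on $\eps$, the coefficients of $\mathcal L^\eps-\mathcal L^0$ in the row of $w_i$ are $O(\eps\rho_0^{-|i|})$. In the row of $z_i$ the sum of their norms is $O(\eps|i|)$. The sequence $\mathbf y^0$ is bounded without weights, so $(\mathcal L^\eps-\mathcal L^0)\mathbf y^0$ has norm $O(\eps)$. The same is then true of
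\[
\mathbf y^\eps-\mathbf y^0=(I-\mathcal L^\eps)^{-1}(\mathcal L^\eps-\mathcal L^0)\mathbf y^0.
\]
Thus the Lipschitz function $\Phi^\eps-\Phi^0$ has derivative $O(\eps)$ almost everywhere, which proves the last claim. \qed

\subsection{Proof of Lemma \ref{le:track}}\label{sec:track}

In this proof the constants $C$ do not depend on the word length $N$, which is chosen in Step 4. For a unit vector $\nu$ let
\[
h(z,\nu)=\max\{\langle\nu,v\rangle:v\in W_\Psi(z)\}.
\]
This function is bounded and uniformly Lipschitz in $z$. By hypothesis, $\|\Gamma'\|\le C$ and
\begin{equation}\label{eq:margin}
\langle\nu,\Gamma'(s)\rangle\le h(\gamma(s),\nu)-\delta\qquad\text{almost everywhere}.
\end{equation}

\medskip\noindent
\emph{Step 1: the unknown part of the code.} This step is a two-sided form of Lemma 1 of \cite{BSG}, which goes back to \cite{GT}. Take two codes which agree for $-k\le i<k$, and the solutions of \eqref{eq:ext} with the same $(Z_0,s_0)$. Let $\varrho_i$ be the distance between their values $(Z_i,s_i)$. By regularity, $\varrho_{i+1}\le(1+C\eps)\varrho_i+C\eps\rho^{k-i}$ for $0\le i<k$. Hence, for small $\eps$,
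\begin{equation}\label{eq:tail}
\varrho_k\le C\eps\sum_{j\ge1}\bigl((1+C\eps)\rho\bigr)^j\le C\eps,
\end{equation}
uniformly in $k$. Backwards we have $(1-C\eps)\varrho_i\le\varrho_{i+1}+C\eps\rho^{k-|i|}$ for $-k\le i<0$, which gives the same bound for $\varrho_{-k}$.

\medskip\noindent
\emph{Step 2: extremal words.} For all $z$, $\nu$ and $N$ there is a word $\omega=\omega(z,\nu)$ of length $N$ such that
\begin{equation}\label{eq:word}
F(\omega):=\langle\nu,\Psi_\omega(z)\rangle-h(z,\nu)\tau_\omega(z)\ge-C.
\end{equation}
Indeed, let $F_N$ be the maximum of $F$ over words of length $N$. Repeat an arbitrary word $\omega'$ exactly $N$ times, and cut the result into $|\omega'|$ words of length $N$. By \eqref{eq:block} with $\eps=0$ and $z_i=z_*=z$, we get $NF(\omega')\le|\omega'|(F_N+C)$. The definition of $h$ gives $\sup_{\omega'}F(\omega')/|\omega'|=0$. So $F_N\ge-C$.

\medskip\noindent
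\emph{Step 3: construction of the code.} Suppose that $\xi_i$ has been chosen for $-kN\le i<kN$, where $k\ge0$. Complete it to a code arbitrarily and solve \eqref{eq:ext}. Denote the provisional values at the indices $\pm kN$ by $Z^*_\pm=(z^*_\pm,Q^*_\pm)$ and $s^*_\pm$. Put $e^*_\pm=\Gamma(s^*_\pm)-Z^*_\pm$, and choose unit vectors $\nu_\pm$ with $e^*_\pm=\|e^*_\pm\|\nu_\pm$. Append the word $\omega(z^*_+,\nu_+)$ on the right and the word $\omega(z^*_-,-\nu_-)$ on the left.

By induction this defines the whole code. Let $(Z_i,s_i)$ be the corresponding solution, and put $e_k=\Gamma(s_{kN})-Z_{kN}$ for $k\in\Z$. By \eqref{eq:tail}, the provisional values at stage $k$ satisfy
\begin{equation}\label{eq:prov}
\|z_{\pm kN}-z^*_\pm\|+\|e_{\pm k}-e^*_\pm\|\le C\eps.
\end{equation}

\medskip\noindent
\emph{Step 4: the error stays bounded.} Let $k\ge0$, and assume that $\eps N^2\le1$ and $\|e_k\|\le\sqrt\eps$. Put $\Delta s=s_{(k+1)N}-s_{kN}$, so that $\eps N/C\le\Delta s\le C\eps N$. Apply \eqref{eq:block} to $\Psi$ and to $\tau$ with $z_*=z_+^*$, and use \eqref{eq:word}. This gives
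\[
\langle\nu_+,Z_{(k+1)N}-Z_{kN}\rangle\ge h(z_+^*,\nu_+)\Delta s-C\eps.
\]
On the same time interval $\|\gamma(s)-z_+^*\|\le C\sqrt\eps$. So for small $\eps$, \eqref{eq:margin} gives
\[
\langle\nu_+,\Gamma(s_{(k+1)N})-\Gamma(s_{kN})\rangle\le\bigl(h(z_+^*,\nu_+)-\delta/2\bigr)\Delta s.
\]
Subtract the two inequalities, and fix $N=N(\delta)$ large enough. We get
\[
\langle\nu_+,e_{k+1}-e_k\rangle\le-\tfrac12\delta\,\Delta s+C\eps\le-\eps.
\]
Together with \eqref{eq:prov}, this shows that for a constant $C_1$ depending on $N$,
\[
\|e_{k+1}-e_k\|\le C_1\eps,\qquad \|e_{k+1}\|^2\le\|e_k\|^2-2\eps\|e_k\|+2C_1\eps^2.
\]
If $\|e_k\|\ge C_1\eps$, then $\|e_{k+1}\|\le\|e_k\|$. Otherwise $\|e_{k+1}\|\le2C_1\eps$. We have $e_0=0$, and $2C_1\eps\le\sqrt\eps$ for small $\eps$. By induction, $\|e_k\|\le2C_1\eps$ for all $k\ge0$.

For the word appended on the left, the same calculation gives $\langle-\nu_-,e_{-k}-e_{-k-1}\rangle\le-\eps$. This is $\langle\nu_-,e_{-k-1}-e_{-k}\rangle\le-\eps$, so the same induction bounds $e_{-k}$. Within one word the error changes by $O(\eps N)$, and the lemma follows. \qed

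\subsection{Proof of Lemma \ref{le:hyp}}\label{sec:hyp}

Let $\pi_F$ denote the orthogonal projection to a subspace $F$, and put $\theta_*=\beta/(2+4\Lambda)$. There is $c>0$ such that for any two Lagrangian subspaces $E$ and $F$, some $\theta\in[0,\theta_*]$ satisfies
\begin{equation}\label{eq:rot}
\|\pi_Fe^{\theta\Omega}\zeta\|\ge c\|\zeta\|\qquad\text{for all }\zeta\in E.
\end{equation}
To see this, identify $\R^{2d}$ isometrically with $\mathbb C^d$ so that $\Omega$ is multiplication by $i$, $F=\R^d$, and $E=U\R^d$ with $U$ unitary. The map in \eqref{eq:rot} then has matrix $\operatorname{Re}(e^{i\theta}U)$. It is singular only when $\det(e^{2i\theta}U+\bar U)=0$, which happens for finitely many $\theta\in[0,\theta_*]$. The maximum over $\theta$ of its smallest singular value is thus a positive continuous function of $U$. Compactness gives $c$.

Fix $S_0>1$ with $c\,e^{-\Lambda}e^{\beta S_0/2}\ge2$. Let $Y_A$ be the evolution operator of $A$, and put
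\[
M_k'=Y_A(kS_0+1,kS_0),\qquad M_k=Y_A((k+1)S_0,kS_0+1).
\]
By the singular value decomposition of symplectic matrices, there is a Lagrangian subspace $F_k$ spanned by eigenvectors of $M_k^TM_k$ with eigenvalues at least $1$. Hence $\|M_k\zeta\|\ge\|\pi_{F_k}\zeta\|$ for all $\zeta$.

Given a Lagrangian subspace $E_k$, choose $\theta_k$ by \eqref{eq:rot} for the pair $(M_k'E_k,F_k)$. Then
\begin{equation}\label{eq:chain}
E_{k+1}:=M_ke^{\theta_k\Omega}M_k'E_k,\qquad
\|M_ke^{\theta_k\Omega}M_k'\zeta\|\ge c\,e^{-\Lambda}\|\zeta\|\quad\text{for }\zeta\in E_k.
\end{equation}
Start this construction at $k=-j$ and let $j\to\infty$. By compactness and a diagonal argument, we get $E_k$ and $\theta_k\in[0,\theta_*]$ satisfying \eqref{eq:chain} for all $k\in\Z$.

For $s\in[kS_0,kS_0+1)$ put $O(s)=e^{(s-kS_0)\theta_k\Omega}$ and
\[
A_1(s)=\theta_k\Omega+O(s)A(s)O(s)^{-1}.
\]
Elsewhere put $A_1=A$. Then $A_1\in\spl$ and $\|A_1-A\|\le\theta_*(1+2\Lambda)=\beta/2$. The evolution operator of $A_1$ from $kS_0$ to $(k+1)S_0$ is $M_ke^{\theta_k\Omega}M_k'$. So the $E_k$ extend to a family of Lagrangian subspaces $E(s)$ which is invariant for $A_1$, with $E(kS_0)=E_k$. Finally, let
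\[
\tilde A(s)=A_1(s)+\tfrac12\beta\,(2\pi_{E(s)}-I).
\]
The added matrix has norm $\beta/2$. It belongs to $\spl$, because $E(s)$ and $E(s)^\perp$ are Lagrangian.

If $\zeta(s)\in E(s)$ solves $\zeta'=A_1\zeta$, then $e^{\beta s/2}\zeta(s)$ solves $\zeta'=\tilde A\zeta$. Thus $E(s)$ is invariant for $\tilde A$. By \eqref{eq:chain} and the choice of $S_0$, its vectors at least double in length over each interval $[kS_0,(k+1)S_0]$. The two incomplete intervals at the ends of $[s,s']$ lose at most a factor $e^{2(\Lambda+\beta)S_0}$. A sufficiently large $S$, depending only on $\Lambda$, $\beta$ and $d$, has the required property. \qed

\subsection{Proof of Proposition \ref{pr:generic}}

Let $K'\subset D$ be a compact neighbourhood of $K$. The horseshoe persists over $K'$ for Hamiltonians close to $H$.

(a) If [A4] holds on $K$, then by compactness finitely many words suffice to verify it. Their periods, and the first two derivatives of their actions, depend continuously on $H$. This proves openness.

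For density it suffices to approximate $H$ itself, since the same argument applies to any nearby Hamiltonian. Let $d_*=\dim(\R^{2d}\times\spl)$ and $N=d_*+2d+1$. We first choose words $\omega_1,\dots,\omega_N$ whose orbits are pairwise disjoint for every $z\in K'$. For large $k$, the orbit of the word $1^k2^k$ passes close to $L_2$, and so differs from $L_1$. Its distance from $L_1(z)$ is therefore bounded below on $K'$ by a positive number. This distance tends to zero uniformly as $k\to\infty$. So sufficiently sparse values of $k$ give distinct, and hence disjoint, orbits.

Take compactly supported smooth functions $\chi_j(x,y,z)$ which equal $1$ near the $j$-th family over $K'$ and vanish near the other families. Put
\[
H_\mu=H+\sum_{j=1}^N\chi_j(x,y,z)P_j(z),
\]
where the $P_j$ are polynomials of degree at most two and $\mu$ is the vector of all their coefficients. For the Hamiltonian $H_\mu$ consider the smooth map
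\[
\mathcal F(z,\mu)=\Bigl(T_{\omega_j}^{-1}\bigl(\nabla J_{\omega_j},\nabla^2J_{\omega_j}\bigr)\Bigr)_{j=1}^N\in(\R^{d_*})^N.
\]
The $j$-th periodic orbit of $H_\mu$ is the continuation of that of $H$ to the level $H=-P_j(z)$. The derivative of the action with respect to the energy is the period. So the first variation of $J_{\omega_j}$ at $\mu=0$ is $-T_{\omega_j}P_j$.

Fix $z$, and consider the variations with $P_j(z)=0$. They leave $T_{\omega_j}(z)$ unchanged. Since $T_{\omega_j}>0$, they give the gradient and the Hessian of $-T_{\omega_j}P_j$ at $z$ arbitrary values, independently for each $j$. Therefore $\partial_\mu\mathcal F(z,0)$ is onto, and $\mathcal F$ is a submersion for $z$ near $K$ and small $\mu$.

The $N$-tuples of points of $\R^{d_*}$ which lie in an affine hyperplane are those whose $d_*\times(N-1)$ matrix of differences has rank less than $d_*$. They form a finite union of submanifolds of codimension at least $N-d_*=2d+1$. The preimages of these submanifolds under $\mathcal F$ have dimension less than that of the $\mu$-space. Their projections to that space thus have measure zero. For every other small $\mu$, the Hamiltonian $H_\mu$ satisfies [A4] on $K$.

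(b) Let $V(z;e)$ be the velocity set of $H$ on the level $H=e$. Treating $e$ as a further parameter in Section~\ref{sec:symb} shows that it is continuous in $(z,e)$. By \eqref{eq:X}, the velocity set of $H+\alpha+\langle b,z\rangle$ is
\[
V(z;e)+\Omega b,\qquad e=-\alpha-\langle b,z\rangle.
\]
By continuity and convexity, the triples $(z,\alpha,b)$ for which $0$ lies on the boundary of this set form a closed set. For fixed $z$, use $(e,b)$ as linear coordinates in place of $(\alpha,b)$. For fixed $e$ the condition reads $-\Omega b\in\partial V(z;e)$, and the boundary of a convex set has measure zero. By Fubini's theorem the set of triples has measure zero, and so does its $z$-section for almost every $(\alpha,b)$. \qed

\end{document}
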